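\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\unsat}{unsat}

\title{Sparsifying Multiway Cut and Edge-Disjoint Paths\\ to $\tilde{O}(n^{3/2})$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two classical NP-hard problems on general graphs admit a non-trivial
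sparsification, which answers an open question in kernelization.
Given an instance of three-terminal cut, or of edge-disjoint paths with disjoint terminal
pairs, on a simple graph with $n$ vertices, our deterministic polynomial-time algorithms
delete all but $\tO(n^{3/2})$ edges without changing the answer.
For both problems the exponent $3/2$ is optimal, unless $\collapse$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Preprocessing is one of the basic ways to cope with an NP-hard problem, and the theory of
kernelization studies how far it can shrink an input. For graph problems, a natural benchmark
is the $O(n^2)$ bits needed to write down a simple graph on $n$ vertices. A
\emph{compression} of size $f(n)$ is a polynomial-time algorithm that maps every $n$-vertex
instance to an equivalent instance, possibly of another problem, with $O(f(n))$ bits. A
\emph{non-trivial sparsification} is a compression of size $n^{2-\epsilon}$ for a constant
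$\epsilon>0$.

There are two reasons to look for such algorithms. The first is practical. Many exact
algorithms take time exponential in the number of edges, and they would gain from any rule
that discards most edges of a dense input. Cut sparsifiers \cite{BK96} discard almost all
edges, but they preserve the optimum only approximately.

The second reason is that the theory has been one-sided. Dell and van Melkebeek \cite{DvM14}
proved that Vertex Cover and Feedback Vertex Set have no non-trivial sparsification unless
$\collapse$. The same was later shown for Treewidth \cite{Jan15}, Hamiltonian Cycle and
Dominating Set \cite{JP17}, 3-Coloring \cite{JP19}, and every NP-hard case of List
$H$-Coloring \cite{CJOPR20}. Some constraint satisfaction problems do beat their trivial bound
\cite{JP17}. This led Chen, Jansen, Okrasa, Pieterse and Rz\k{a}\.zewski \cite{CJOPR20} to
ask whether \emph{any} natural NP-hard problem on general graphs has a non-trivial
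sparsification. We know of no published example.%
\footnote{Problems whose solutions may cut only $O(1)$ edges at each vertex, such as Matching
Cut, lend themselves to local rules that merge vertices with many common neighbors. We have
not seen this recorded as a sparsification result. The problems studied here have no such
restriction.}

We study two of the oldest NP-hard connectivity problems. In \emph{multiway cut}, the input is
a graph with $k$ terminals and a budget $\ell$, and the question is whether deleting $\ell$
edges can separate every two terminals. It is NP-complete already for $k=3$ \cite{DJPSY94}.
In \emph{edge-disjoint paths}, the input is a graph with $k$ pairs of vertices, and the
question is whether the pairs are \emph{routable}, i.e., can be joined by edge-disjoint paths
\cite{EIS76}. Input graphs are simple and undirected, and $\tO(\cdot)$ hides factors
polylogarithmic in $n$.

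Our main result answers the question above affirmatively, for both problems. The algorithms
only delete edges, so their output is an instance of the same problem.

\begin{theorem}
\label{thm:multiway}
There is a deterministic polynomial-time algorithm that, given a graph $G$ on $n$ vertices
with $k$ terminals, outputs a spanning subgraph with $O(n^{3/2}\log^2 n+kn)$ edges whose
minimum multiway cut has the same value as in $G$.
\end{theorem}

\begin{theorem}
\label{thm:edp}
There is a deterministic polynomial-time algorithm that, given a graph $G$ on $n$ vertices
and $k$ pairs, outputs a spanning subgraph $H$ with $O(n\sqrt{k}\log^2 n)$ edges such that
the pairs are routable in $H$ if and only if they are routable in $G$.

Furthermore, given only $G$, one can compute a single spanning subgraph with
$O(n^{3/2}\log^2 n)$ edges that has this property for every collection of disjoint pairs.
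\end{theorem}

In particular, edge-disjoint paths with disjoint pairs can be solved in time
$2^{\tO(n^{3/2})}$, by trying all ways to assign the edges of $H$ to the pairs. We complement
these algorithms with lower bounds that match them up to a factor of $n^{\epsilon}$.

\begin{theorem}
\label{thm:lower}
Unless $\collapse$, the following hold for every $\epsilon>0$.
\begin{enumerate}
\item Multiway cut with three terminals has no compression of size $n^{3/2-\epsilon}$.
\item For every rational $\beta\in(1/2,1]$, multiway cut with at most $n^{\beta}$ terminals
has no compression of size $n^{1+\beta-\epsilon}$.
\item Edge-disjoint paths with disjoint pairs has no compression of size $n^{3/2-\epsilon}$.
\end{enumerate}
\end{theorem}

Thus the optimal exponent of a natural graph problem can lie strictly between $1$ and $2$.

\subsection{Technical Overview}
\label{sec:overview}

Our starting point is a technique from a different area, namely algorithms for all-pairs
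minimum cut. Call a cut \emph{friendly} if every vertex has a good fraction of its neighbors
on its own side. Abboud, Krauthgamer and Trabelsi \cite{AKT22} showed that a simple graph can
be contracted to $\tO(n\sqrt{w})$ edges while preserving all friendly cuts of size at most
$w$. Kenneth-Mordoch and Krauthgamer \cite{KK25} built a cut-query algorithm around the fact
that a minimum $s,t$-cut can be unfriendly only at a terminal. They keep a set of forbidden
vertices out of the contraction, and contract the rest of the graph aggressively.

What makes this idea useful for NP-hard problems is that it uses only \emph{local} optimality.
A cut is friendly because moving one vertex does not improve it, and this holds whether or not
we can find the cut. We need a version of the idea that allows any number of parts and that
survives the deletion of edges.

Write $e_G(A,B)$ for the number of edges between disjoint sets $A$ and $B$, and $e_G(v,B)$
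for the number of neighbors of $v$ in $B$. A \emph{labeling} assigns a label to every vertex,
and it \emph{cuts} the edges whose endpoints get different labels.

\begin{definition}
\label{def:core}
Let $G=(V,E)$ be a graph and $\tau\ge2$ an integer. A set $X\subseteq V$ is
\emph{$\tau$-expanding} if $e_G(A,X\setminus A)\ge\tau\min\{|A|,|X\setminus A|\}$ for all
$A\subseteq X$. Its \emph{core} is
\[
  \core(X)=\{v\in X : e_G(v,X)\ge e_G(v,V\setminus X)+10\tau\}.
\]
Given a labeling $\sigma$, a vertex $v$ is \emph{$\tau$-friendly} if, for every label $c$, its
neighbors labeled $c$ outnumber its neighbors labeled $\sigma(v)$ by at most $\tau$.
\end{definition}

The next two lemmas adapt the construction of \cite{AKT22}. They say that almost all edges lie
inside cores, and that a small labeling cannot separate friendly vertices of a core. Both are
proved in Section~\ref{sec:cores}.

\begin{lemma}[Core Decomposition]
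\label{lem:decomposition}
Given a graph $G$ on $n$ vertices and $\tau\ge2$, one can deterministically partition its
vertices in polynomial time into $\tau$-expanding sets, such that all but $O(\tau n\log^2 n)$
edges have both endpoints in the core of the same set.
\end{lemma}

\begin{lemma}[Robustness of Cores]
\label{lem:robust}
Let $X$ be $\tau$-expanding in $G$, and let $F$ be a set of edges with maximum degree at most
$\tau/2$. Let $\sigma$ be a labeling that cuts at most $\tau^2$ edges of $G-F$. Then all
vertices of $\core(X)$ that are $\tau$-friendly in $G-F$ have the same label.
\end{lemma}

For multiway cut, we set the terminals aside and take $\tau\approx\sqrt n$. The optimum may
cut $\Omega(kn)$ edges, which is far more than $\tau^2$. However, we show that at most $n$ of
them join two non-terminals, whatever $k$ is. Lemma~\ref{lem:robust} then implies that any
single edge inside a core can be deleted. The details appear in Section~\ref{sec:multiway}.

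Edge-disjoint paths is harder, because its solutions are not cuts and routability is not
characterized by cuts. Our first technical contribution is to introduce a friendly cut into
this problem. We reserve, inside a dense core, a subgraph that can switch many paths
arbitrarily.

\begin{definition}
An \emph{$a$-crossbar} is a graph with $10a$ distinguished vertices, called \emph{ports},
such that every list of at most $a^2$ pairs of ports, in which each port occurs at most $a$
times, is routable.
\end{definition}

\begin{lemma}[Low-Degree Crossbar]
\label{lem:crossbar}
Let $a\ge1$ be an integer. Every graph on $n'$ vertices, $1\le n'\le n$, with at least
$16000a(\lceil\log_2 n\rceil+1)\cdot n'$ edges contains an $a$-crossbar of maximum degree at
most $8000a$.
\end{lemma}

We take $a\approx\sqrt k$, remove the edges of the crossbar, and consider a minimum cut
between the terminals and the ports. This cut is friendly except at the few vertices that
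occur in many pairs, and these play the role of the forbidden vertices of \cite{KK25}. Since
the crossbar has low degree, Lemma~\ref{lem:robust} still applies, and it places the whole
crossbar on the side of the ports. Every path that visits this side can then be diverted
through the crossbar, which makes other edges of the core unnecessary. The argument follows
the outline of the irrelevant-vertex technique of Robertson and Seymour \cite{RS95}, and
appears in Section~\ref{sec:edp}.

Our second technical contribution is the lower bound. Quadratic lower bounds are usually
proved by arranging about $n^2$ small instances in one dense table \cite{DM12}. Our own
algorithms show that such a table would be useless here. Instead, we use about $\sqrt n$
tables of dimension $\sqrt n\times\sqrt n$ and connect them in series. The shape is that of
the layered graph of Karger and Levine \cite{KL15}, in which a maximum flow needs
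$\Omega(n^{3/2})$ edges. We pad the tables so that every inner vertex has equal in-degree and
out-degree. This lets undirected edges act as directed arcs, and only the two ends of the
chain need correction, which costs about $n$ further vertices. A solution then selects one
table and looks up a few of its entries. The chain is defined in
Section~\ref{sec:preliminaries}, and the lower bounds are proved in
Sections~\ref{sec:lb-multiway} and~\ref{sec:lb-edp}.

\subsection{Related Work}

\paragraph*{Friendly Cut Sparsifiers}
These sparsifiers were introduced in \cite{AKT22} to speed up the construction of Gomory-Hu
trees. They were used in \cite{KK25} to solve all-pairs minimum cut with $\tO(n^{7/4})$ cut
queries. A follow-up \cite{KK26} improved this to $\tO(n^{3/2})$, and obtained similar bounds
for dynamic and streaming algorithms. All these works concern two-sided cuts and problems that
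are solvable in polynomial time.

\paragraph*{Reducing Cut and Routing Instances}
The sparse certificates of Nagamochi and Ibaraki \cite{NI92} preserve all cuts of size at most
$w$ using $O(nw)$ edges. This is no saving when $w=\Theta(n)$, which is the hard case for both
of our problems. For a constant number of terminals, Kratsch and Wahlstr\"om \cite{KW20} gave
a randomized kernel for multiway cut whose size is polynomial in the budget $\ell$. It too
gives no subquadratic bound when $\ell=\Theta(n)$. Edge-disjoint paths is solvable in
polynomial time for fixed $k$ \cite{RS95}, whereas Theorem~\ref{thm:edp} allows $k$ to grow
with $n$.

\subsection{Future Work}

\paragraph*{Dependence on the Number of Pairs}
Our lower bound for edge-disjoint paths is stated only for disjoint pairs, where $k\le n/2$.
We do not determine the optimal compression size for other values of $k$, nor the optimal
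power of $\log n$ in any of our bounds.

\paragraph*{Other Problems}
Lemma~\ref{lem:robust} applies whenever an optimal solution is small and locally optimal at
almost every vertex. Problems with a global constraint, such as minimum bisection, lack the
second property. It would be interesting to characterize the graph problems whose exponent is
below $2$.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Cited Tools}
The \emph{sparsity} of a cut $(A,X\setminus A)$ of a graph on vertex set $X$ is its number of
edges divided by $\min\{|A|,|X\setminus A|\}$.

\begin{theorem}[\cite{LR99}]
\label{thm:LR}
There is a deterministic polynomial-time algorithm that, given a graph on at most $n$
vertices, finds a cut whose sparsity is at most $\gamma=O(\log n)$ times the minimum.
\end{theorem}

\begin{theorem}[\cite{DDFMMS14}]
\label{thm:immersion}
Every simple graph of minimum degree at least $200p$ contains an immersion of $K_p$. That is,
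it has $p$ distinct vertices and $\binom p2$ edge-disjoint paths, one joining each two of them.
\end{theorem}

We also use two standard facts. A graph with at least $\delta$ times as many edges as vertices
has a subgraph of minimum degree at least $\delta$. For a Boolean circuit of size $c$, one can
write a 3-CNF of size $O(c)$, over the inputs and some auxiliary variables, that can be
satisfied for exactly those inputs that the circuit accepts.

\paragraph{Compositions}
In \emph{balanced biclique}, the input is a bipartite graph with $b$ vertices on each side and
an integer $\kappa\in[b]$, and the question is whether it contains $K_{\kappa,\kappa}$. This
problem is NP-complete \cite{Joh87}. We use the following case of the cross-composition
theorem.

\begin{theorem}[\cite{DvM14,BJK14}]
\label{thm:composition}
Let $d>1$ be a constant and $\Pi$ a graph problem. Suppose a polynomial-time algorithm maps
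any $r$ instances of balanced biclique, all with the same $b$ and $\kappa$, to one instance of
$\Pi$ on at most $r^{1/d}\poly(b)$ vertices, which is a yes-instance if and only if at least
one of the $r$ instances is. Then for every $\epsilon>0$, the problem $\Pi$ has no compression
of size $n^{d-\epsilon}$, unless $\collapse$.
\end{theorem}

\paragraph{Tables and Chains}
Given $r$ instances as above, let $q=\lceil r^{1/3}\rceil$ and $N=qb$. Repeat an instance so
that there are exactly $q^3$, and arrange them in $q$ binary $N\times N$ matrices
$T_1,\ldots,T_q$, called \emph{tables}. The rows of a table are divided into $q$ \emph{blocks}
of size $b$, and so are its columns. Each pair of a row block and a column block holds the
adjacency matrix of one instance. Hence some instance is a yes-instance if and only if some
table has a \emph{witness}, meaning $\kappa$ rows of one block and $\kappa$ columns of one
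block that meet only in $1$-entries.

For a binary matrix $A$, let $\bar A$ be its entrywise complement.

\begin{definition}
\label{def:chain}
The \emph{chain} of binary $N\times N$ matrices $A_1,\ldots,A_q$ is a directed acyclic graph
with layers $R_1,C_1,R_2,\ldots,R_q,C_q$, each of $2N$ vertices. The arcs from $R_i$ to $C_i$
are given by the matrix
$\left(\begin{smallmatrix}A_i&\bar A_i\\ \bar A_i&A_i\end{smallmatrix}\right)$.
The arcs from $C_i$ to $R_{i+1}$ form an arbitrary simple $N$-regular bipartite graph. The
first $N$ vertices of $R_i$ are its \emph{rows}, and the first $N$ vertices of $C_i$ are its
\emph{columns}.
\end{definition}

The chain has $4qN$ vertices and its underlying undirected graph is simple. Every vertex
outside $R_1$ has in-degree $N$, and every vertex outside $C_q$ has out-degree $N$.

\section{Cores}
\label{sec:cores}

In this section we prove Lemmas~\ref{lem:decomposition} and~\ref{lem:robust}.

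\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
Start with the single set $V$. For each current set $X$ with $|X|\ge2$, apply
Theorem~\ref{thm:LR} to $G[X]$. If the returned cut has sparsity below $\gamma\tau$, split $X$
along it. Otherwise every cut of $G[X]$ has sparsity at least $\tau$, so $X$ is
$\tau$-expanding and we keep it.

Charge each split to the vertices on its smaller side, at most $\gamma\tau$ edges per vertex.
A vertex is on the smaller side at most $\log_2 n$ times. Hence the number of edges between
different final sets is $I\le\gamma\tau n\log_2 n$.

Any other edge that is not inside a core lies in a set $X$ and has an endpoint
$v\notin\core(X)$. Such a vertex satisfies $e_G(v,X)<e_G(v,V\setminus X)+10\tau$. Summing over
these vertices bounds the number of such edges by $2I+10\tau n$. The total is at most
$3I+10\tau n=O(\tau n\log^2 n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
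Let $G'=G-F$. Deleting $F$ removes at most $(\tau/2)\min\{|A|,|X\setminus A|\}$ edges between
$A\subseteq X$ and $X\setminus A$. Therefore
$e_{G'}(A,X\setminus A)\ge(\tau/2)\min\{|A|,|X\setminus A|\}$.

We first find a label $c$ such that the set $M=\{v\in X:\sigma(v)\ne c\}$ has size at most
$4\tau$. If some label appears on at least half of $X$, let $c$ be this label. All edges
between $M$ and $X\setminus M$ are cut, so $(\tau/2)|M|\le\tau^2$ and $|M|\le2\tau$.
Otherwise, every label class $A$ of $X$ satisfies $e_{G'}(A,X\setminus A)\ge(\tau/2)|A|$.
Summing over the classes counts each cut edge at most twice, so $(\tau/2)|X|\le2\tau^2$. Then
$|X|\le4\tau$ and any label $c$ will do.

Now consider a vertex $v\in\core(X)\cap M$. Since $G$ is simple, $v$ has at most $4\tau$
neighbors in $M$. In $G'$, it thus has at least $e_G(v,X)-\tau/2-4\tau$ neighbors labeled $c$,
and at most $e_G(v,V\setminus X)+4\tau$ neighbors labeled $\sigma(v)$. By the definition of
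the core, the difference is at least $10\tau-8.5\tau>\tau$, so $v$ is not $\tau$-friendly.
Hence every $\tau$-friendly vertex of the core has label $c$.
\end{proof}

\section{Multiway Cut}
\label{sec:multiway}

In this section we prove Theorem~\ref{thm:multiway}. Let $T$ be the set of terminals. We view
a multiway cut as a labeling $\sigma:V\to T$ with $\sigma(t)=t$ for all $t\in T$, and write
$\opt(G)$ for the least number of edges that such a labeling cuts. The proof requires the
following claim, which we prove at the end of the section.

\begin{claim}
\label{claim:multiway-friendly}
In any graph $G$ on $n$ vertices, an optimal labeling cuts at most $n$ edges of $G-T$, and
makes every vertex $1$-friendly in $G-T$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:multiway}]
Set $\tau=\lceil\sqrt n\rceil+1$ and repeat the following step. Apply
Lemma~\ref{lem:decomposition} to $G-T$. If some edge $e$ has both endpoints in the same core,
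delete it from $G$, and otherwise stop. There are at most $n^2$ steps. At the end, $G-T$ has
$O(n^{3/2}\log^2 n)$ edges, and at most $kn$ further edges are incident to terminals.

It remains to show that a step preserves the optimum. Clearly $\opt(G-e)\le\opt(G)$. Let
$\sigma$ be an optimal labeling of $G-e$. By Claim~\ref{claim:multiway-friendly} applied to
$G-e$, it cuts at most $n\le\tau^2$ edges of $G-T-e$, and every vertex is $\tau$-friendly in
that graph. Lemma~\ref{lem:robust}, applied to $G-T$ with $F=\{e\}$, shows that $\sigma$ gives
the endpoints of $e$ the same label. So $\sigma$ cuts the same edges in $G$ as in $G-e$, and
$\opt(G)\le\opt(G-e)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:multiway-friendly}]
Edges between two terminals are always cut, so we ignore them. Let $p=e_G(T,V\setminus T)$.
Since $G$ is simple, a labeling leaves uncut at most one edge from each non-terminal to $T$.
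Hence it cuts at least $p-n$ of these $p$ edges. Giving all non-terminals the same label cuts
at most $p$ edges in total. An optimal labeling therefore cuts at most $n$ edges of $G-T$.

For the same reason, relabeling one non-terminal $v$ increases the number of cut edges between
$v$ and $T$ by at most one. By optimality, it cannot save more than one edge of $G-T$, which
means that $v$ is $1$-friendly.
\end{proof}

\section{Edge-Disjoint Paths}
\label{sec:edp}

In this section we prove Theorem~\ref{thm:edp}. Set
\[
  a=\lceil\sqrt k\rceil,\qquad \tau=16000a+2,\qquad D=16000a(\lceil\log_2 n\rceil+1).
\]
Let $\mu(v)$ be the number of occurrences of $v$ in the pairs, and call
$W=\{v:\mu(v)>a\}$ the \emph{forbidden} vertices. Since $\sum_v\mu(v)=2k\le2a^2$, we have
$|W|\le2a$. The main step is the next lemma.

\begin{lemma}
\label{lem:irrelevant}
Let $X$ be $\tau$-expanding in $G$, and let $Y=\core(X)\setminus W$. Suppose $G[Y]$ has more
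than $D|Y|$ edges, and let $e$ be any one of them. If the pairs are routable in $G$, then they
are routable in $G-e$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:edp}]
Repeatedly apply Lemma~\ref{lem:decomposition} to $G$, and delete one edge as permitted by
Lemma~\ref{lem:irrelevant}, until no set of the decomposition satisfies the condition of that
lemma. Each deletion preserves routability. In the final graph, $O(\tau n\log^2 n)$ edges are
outside the cores, at most $2an$ edges are incident to $W$, and at most $Dn$ edges lie inside
the sets $Y$. The total is $O(n\sqrt k\log^2 n)$.

The algorithm depends on the pairs only through $a$ and $W$. The proof of
Lemma~\ref{lem:irrelevant} uses only that there are at most $a^2$ pairs and that $\mu(v)\le a$
outside $W$. Running it with $a=\lceil\sqrt n\rceil$ and $W=\emptyset$ therefore handles all
collections of disjoint pairs at once.
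\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:irrelevant}]
By Lemma~\ref{lem:crossbar}, the graph $G[Y]-e$ contains an $a$-crossbar of maximum degree at
most $8000a$. Let $F$ consist of its edges together with $e$, and let $G'=G-F$. The maximum
degree of $F$ is at most $8000a+1=\tau/2$. The algorithm never computes this crossbar, as we
need only its existence.

Build a flow network on $G'$ in which every edge has capacity $1$. Add a source with an arc of
capacity $\mu(v)$ to each vertex $v$, and a sink with an arc of capacity $a$ from each port.
Fix a minimum cut, and let $Z\subseteq V$ be the vertices on the side of the sink. The value
of the cut is at most $\sum_v\mu(v)\le2a^2$.

We claim that $Y\subseteq Z$. Label each vertex by its side. This labeling cuts at most
$2a^2\le\tau^2$ edges of $G'$. Moving a vertex $v\notin W$ to the other side increases the
capacity of the cut source and sink arcs by at most $a\le\tau$. By minimality, $v$ is
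$\tau$-friendly in $G'$. Lemma~\ref{lem:robust} now puts all of $Y$ on one side. If this were
the side of the source, then the arcs from all $10a$ ports would be cut, at a cost of
$10a^2>2a^2$. This proves the claim. In particular, all edges of $F$ lie inside $Z$.

Call a \emph{stub} either an edge of $G$ between $V\setminus Z$ and $Z$, or an occurrence in
the pairs of a vertex of $Z$. The \emph{base} of a stub is its vertex in $Z$. No stub is an
edge of $F$, so the stubs correspond to the units of capacity that enter $Z$ in the network.
An integral maximum flow saturates all of them, and sends no flow from $Z$ to
$V\setminus Z$. Decomposing this flow gives, for every stub, a \emph{feeder path} in $G'[Z]$
from its base to a port. The feeder paths are edge-disjoint, and at most $a$ of them end at
each port.

Now take a routing of the pairs in $G$, and consider a path $P$ that meets $Z$. Let $x$ and
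$y$ be its first and last vertices in $Z$. The vertex $x$ is the base of a stub, which is the
edge by which $P$ reaches $x$, or the occurrence of $x$ in the pair if $P$ starts there.
Likewise, $y$ is the base of a second stub. No stub is used twice over all the paths. Replace
the part of $P$ between $x$ and $y$ by the feeder paths of these two stubs, joined by a path
in the crossbar.

This asks the crossbar to connect at most $a^2$ pairs of ports, with each port occurring at
most $a$ times, so it can serve all paths simultaneously. The retained parts of the original
paths use no edge inside $Z$. The feeder paths lie in $G'[Z]$, and the crossbar lies in
$F\setminus\{e\}$. We thus obtain edge-disjoint walks in $G-e$, and they contain the required
paths.
\end{proof}

\subsection{Proof of Lemma \ref{lem:crossbar}}

We first extract a low-degree subgraph using an argument of Pyber \cite{Pyb85}, and then apply
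Theorem~\ref{thm:immersion}.

\begin{proof}
Let $\rho=8000a$ and $g=\lceil\log_2 n\rceil+1$. Keeping at least half of the edges yields a
bipartite subgraph, which in turn has a subgraph of minimum degree at least $\rho g$. Denote
the sides of the latter by $A_0$ and $B_0$, where $|A_0|\ge|B_0|$.

For $i=1,\ldots,\rho g$, we build a matching $M_i$ and then remove its edges. Write
$\Gamma(\cdot)$ for neighborhoods in the current graph. Before step $i$, we have
$|\Gamma(A_{i-1})|\le|A_{i-1}|$, and every vertex of $A_{i-1}$ has degree at least
$\rho g-i+1\ge1$. Let $A_i\subseteq A_{i-1}$ be a minimal nonempty set with
$|\Gamma(A_i)|\le|A_i|$, and let $B_i=\Gamma(A_i)$. By minimality, $|B_i|=|A_i|$ and Hall's
condition holds. Let $M_i$ be a perfect matching between $A_i$ and $B_i$. The invariant holds
for the next step, and the vertex sets of the matchings are nested.

Divide the matchings into $g$ groups of $\rho$ consecutive ones. Their sizes are
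non-increasing and lie between $1$ and $n$. Hence in some group, the last matching has at
least half the size of the first. The union of this group has maximum degree at most $\rho$,
and has at least $\rho/4$ times as many edges as vertices. It therefore has a subgraph of
minimum degree at least $\rho/4=200\cdot10a$. By Theorem~\ref{thm:immersion}, it contains an
immersion of $K_{10a}$, whose $10a$ distinguished vertices we take as ports.

It remains to check that $K_{10a}$ is an $a$-crossbar, since edge-disjoint paths in $K_{10a}$
lift to edge-disjoint walks in the immersion. Process the pairs one at a time, skipping those
whose two ports coincide. Route a pair $(x,y)$ along two unused edges $xz$ and $zy$, where $z$
has so far been the middle vertex of fewer than $a$ paths. At most $a^2/a=a$ vertices violate
the last condition. At most $3a$ edges at $x$ are in use, and likewise at $y$. Together with
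$x$ and $y$, this rules out at most $7a+2<10a$ choices of $z$, so a valid choice exists.
\end{proof}

\section{Lower Bounds for Multiway Cut}
\label{sec:lb-multiway}

In this section we prove the first two parts of Theorem~\ref{thm:lower}. For a graph $G_0$ and
$z\in\{0,1\}^{V(G_0)}$, let $\cut_{G_0}(z)=\sum_{uv\in E(G_0)}|z_u-z_v|$. We need the following
claim, which uses a third terminal to express non-submodular costs, as in the hardness proof
of \cite{DJPSY94}. Its point is that the edges of $G_0$ require no new vertices. The proof
appears in Section~\ref{sec:gadgets}.

\begin{claim}
\label{claim:gadgets}
Let $G_0$ be a simple graph whose vertices are Boolean variables. Let $P$ be a multilinear
quadratic polynomial in these variables, with integer coefficients whose absolute values sum
to $m$, and with even coefficients on its quadratic terms. In time $\poly(|V(G_0)|,m)$, one
can compute an integer $K$ and extend $G_0$, using $O(m)$ new vertices and three terminals
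$t_0,t_1,t_2$, to a simple graph with these properties.
\begin{enumerate}
\item For every $z$, the best labeling that gives each variable $x$ the label $t_{z_x}$ cuts
exactly $K+\cut_{G_0}(z)+P(z)$ edges.
\item Changing to $t_1$ the label of all variables labeled $t_2$ does not increase the number
of cut edges.
\end{enumerate}
\end{claim}

Quadratic polynomials can count the unsatisfied clauses of a 3-CNF $\Phi$, a number we denote
by $\unsat(\Phi)$. Indeed, a clause with literals $\lambda_1,\lambda_2,\lambda_3$ contributes
$(1-\lambda_1)(1-\lambda_2)(1-\lambda_3)$. Its only cubic term satisfies
\begin{equation}
\label{eq:cubic}
  -\lambda_1\lambda_2\lambda_3=\min_{w\in\{0,1\}}w\,(2-\lambda_1-\lambda_2-\lambda_3).
\end{equation}
With one fresh variable $w$ per clause, $2\unsat(\Phi)$ is thus the minimum over the fresh
variables of a quadratic polynomial with even coefficients of total size $O(|\Phi|)$.

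\begin{proof}[Proof of Theorem~\ref{thm:lower}, Part 1]
Given $r$ instances of balanced biclique, form the tables $T_1,\ldots,T_q$, and take the chain
of their complements $\bar T_1,\ldots,\bar T_q$. Let $G_0$ be its underlying undirected graph.
For a Boolean assignment $z$ to its vertices, call an arc $u\to v$ \emph{violated} if $z_u=1$
and $z_v=0$, and let $\viol(z)$ be the number of violated arcs. For bits we have
$|z_u-z_v|=2z_u(1-z_v)-z_u+z_v$. Sum this over all arcs. The linear terms cancel at every
vertex whose in-degree equals its out-degree, which leaves
\begin{equation}
\label{eq:chain}
  2\viol(z)=\cut_{G_0}(z)+N\sum_{u\in R_1}z_u-N\sum_{v\in C_q}z_v .
\end{equation}

For each $i\in[q]$, introduce a variable $g_i$ and a 3-CNF $\Phi_i$ that expresses the
following condition: if $g_i=1$, then some row block of $R_i$ has at least $\kappa$ rows with
value $1$, and some column block of $C_i$ has at least $\kappa$ columns with value $0$. The
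size of $\Phi_i$ is $q\poly(b)$. Consider the objective
\[
  Q=2\viol(z)+\sum_{i\in[q]}\bigl(2\unsat(\Phi_i)-2g_i\bigr).
\]
We claim that $\min Q<0$ if and only if some table has a witness.

Suppose $T_i$ has a witness. Assign $0$ to all layers before $R_i$ and $1$ to all layers after
$C_i$. In $R_i$, assign $1$ exactly to the rows of the witness. In $C_i$, assign $0$ exactly to
its columns. A violated arc would have to go from a row of the witness to one of its columns,
and $\bar T_i$ has no such arc. Set $g_i=1$ and all other $g_j=0$. Then all formulas can be
satisfied, and $Q=-2$.

Conversely, suppose no table has a witness. For each $i$ with $g_i=1$, either $\Phi_i$ has an
unsatisfied clause, or there are $\kappa$ rows and $\kappa$ columns as in its condition. In
the latter case they meet in a $0$-entry of $T_i$, which is a violated arc from $R_i$ to
$C_i$. These clauses and arcs are distinct for different $i$, so $Q\ge0$.

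By \eqref{eq:cubic} and \eqref{eq:chain}, $\min Q=\min(\cut_{G_0}+P)$ for a polynomial $P$ as
in Claim~\ref{claim:gadgets}, where the additional variables are added to $G_0$ as isolated
vertices. The coefficients of $P$ have total size $4N^2+q^2\poly(b)$. The claim yields a
three-terminal instance with optimum $K+\min Q$, and we set the budget to $K-1$. The number
of vertices is $q^2\poly(b)=r^{2/3}\poly(b)$, so Theorem~\ref{thm:composition} applies with
$d=3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, Part 2]
Here the instances are stored in the edges at the terminals. Let
$I=\lceil r^{1/(1+\beta)}\rceil$ and $J=\lceil r^{\beta/(1+\beta)}\rceil$. Index the instances,
with repetitions, by $(i,j)\in[I]\times[J]$.

Let $\Phi$ be a 3-CNF of size $\poly(b)$, with variables $g$ and $x_{uv}$ for $u,v\in[b]$,
expressing that if $g=1$ then the bipartite graph $\{uv:x_{uv}=1\}$ contains
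$K_{\kappa,\kappa}$. Apply Claim~\ref{claim:gadgets} to an edgeless graph and the polynomial
that represents $2\unsat(\Phi)-2g$. Call the result $\Lambda$. Take $I$ copies of $\Lambda$
that share the terminals $t_0$ and $t_2$. In copy $i$, replace $t_1$ by a non-terminal vertex
$h_i$. Add new terminals $t'_1,\ldots,t'_J$.

A \emph{list constraint} on a vertex $v$, for a nonempty set $L$ of terminals, is a new vertex
adjacent to $v$ and to every terminal in $L$. With the best label for the new vertex, $|L|-1$
of its edges are cut if the label of $v$ is in $L$, and $|L|$ otherwise. Up to a constant, it
therefore charges $1$ for a label outside $L$. In copy $i$, place $\deg_\Lambda(t_1)+1$
constraints on $h_i$ with the list $\{t'_1,\ldots,t'_J\}$. On each $x_{uv}$, place two
constraints with the list
\[
  \{t_0\}\cup\{t'_j : uv\text{ is an edge of instance }(i,j)\}.
\]

The copies meet only at terminals, so each is optimized separately. In an optimal labeling of
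copy $i$, the constraints on $h_i$ outweigh its other edges, so its label is some $t'_j$. We
may assume that $\Lambda$ uses no label other than $t_0$, $t_2$ and $t'_j$. Indeed, changing
all other labels in $\Lambda$ to $t_0$ cuts no new edge of $\Lambda$, and $t_0$ is on the list
of every $x_{uv}$. Now $t'_j$ plays the role of $t_1$. By the second property in
Claim~\ref{claim:gadgets}, and since $t_2$ is on no list, we may also assume that no variable
is labeled $t_2$. Up to a known constant, the optimum of copy $i$ is thus the minimum, over
$j$ and all assignments, of
\[
  2\unsat(\Phi)-2g+2\cdot\bigl|\{uv : x_{uv}=1\text{ and $uv$ is not an edge of instance }(i,j)\}\bigr|.
\]
This minimum is $-2$ if some instance $(i,j)$ is a yes-instance, and $0$ otherwise. Set the
budget to one less than the sum of the constants. The resulting instance is a yes-instance if
and only if one of the inputs is.

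Add isolated vertices so that $n\ge16I$. Then the number of terminals is
$J+2\le I^\beta+3\le n^\beta$, while $n\le r^{1/(1+\beta)}\poly(b)$.
Theorem~\ref{thm:composition} applies with $d=1+\beta$.
\end{proof}

\subsection{Proof of Claim \ref{claim:gadgets}}
\label{sec:gadgets}

\begin{proof}
A \emph{link} between two vertices is a path of length two through a new vertex. With the best
label for that vertex, it behaves like an edge, and parallel links keep the graph simple. We
write $P$ as a constant plus a sum of $O(m)$ terms of four types, and realize each term up to
an additive constant.
\begin{itemize}
\item A link from $x$ to $t_0$ costs $z_x$.
\item A link from $x$ to $t_1$ costs $1-z_x$.
\item A link from $x$ to $y$ costs $z_x+z_y-2z_xz_y$.
\item The gadget described next costs a constant plus $z_xz_y-z_x$.
\end{itemize}
The last two types produce the negative and the positive quadratic terms of $P$. The first two
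then correct the linear terms.

The gadget is a path $x,p,p',y$ through two new vertices. The vertex $p$ has two links to each
of $t_1$ and $t_2$, and $p'$ has two links to each of $t_0$ and $t_2$. In addition, $x$ and
$y$ each get one link to $t_0$ and one to $t_1$, which have constant total cost when $x$ and
$y$ are labeled $t_0$ or $t_1$.

We may assume that $p$ is labeled $t_1$ or $t_2$. Otherwise, switching to one of these labels
saves two links and cuts at most two path edges. Similarly, $p'$ is labeled $t_0$ or $t_2$.
The links at $p$ and $p'$ then have constant cost. The edge $xp$ is uncut only if both its
ends are labeled $t_1$. For $pp'$ the common label must be $t_2$, and for $p'y$ it must be
$t_0$. So one path edge can always be left uncut, two can be left uncut exactly when $z_x=1$
and $z_y=0$, and three never can. The path costs $2-z_x(1-z_y)$, as required. This proves the
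first property.

For the second property, change to $t_1$ the label of all variables labeled $t_2$. Treat links
as edges, by giving their middle vertices the best label. No edge or link between two
variables becomes cut, and neither does a link from a variable to $t_0$ or $t_1$. A gadget
edge $xp$ or $p'y$ at a relabeled variable may become cut. It is paid for by the link of the
same gadget from that variable to $t_1$, which is no longer cut.
\end{proof}

\section{Lower Bound for Edge-Disjoint Paths}
\label{sec:lb-edp}

In this section we prove the last part of Theorem~\ref{thm:lower}. We first build an instance
on a directed acyclic graph, using variable gadgets in the style of \cite{EIS76}, and then
drop the directions. The second step uses the following claim, which is essentially due to
Vygen \cite{Vyg95}. We prove it at the end of the section.

Define the \emph{excess} of a vertex as its out-degree minus its in-degree, minus the number
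of pairs that start at it, plus the number of pairs that end at it.

\begin{claim}
\label{claim:undirected}
Consider an instance of arc-disjoint paths on a directed acyclic graph, in which every pair
starts at a vertex of in-degree $0$ and ends at a different vertex of out-degree $0$. Suppose
the absolute values of the excesses sum to $m$. By adding two vertices, $m$ arcs and $m/2$
pairs, and then ignoring all directions, one obtains an equivalent instance of edge-disjoint
paths on an undirected multigraph.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, Part 3]
Given $r$ instances of balanced biclique, form the tables $T_1,\ldots,T_q$ and take their
chain.

\paragraph{The formula.}
A \emph{query} is a triple $\xi=(i,c,c')\in[q]\times[\kappa]\times[\kappa]$. Introduce a
variable $o_i$ for each table. For each query $\xi=(i,c,c')$, introduce a variable $y_{\xi,u}$
for each row $u$ of $R_i$, and a variable $y'_{\xi,v}$ for each column $v$ of $C_i$. Let
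$\Phi$ be a 3-CNF of size $q^2\poly(b)$ expressing the following. There is an index $i$ with
$o_i=0$, distinct rows $u_1,\ldots,u_\kappa$ in one block of $R_i$, and distinct columns
$v_1,\ldots,v_\kappa$ in one block of $C_i$, such that for every query $\xi=(i,c,c')$ of this
table,
\[
  y_{\xi,u}=1\iff u=u_c,\qquad y'_{\xi,v}=1\iff v=v_{c'} .
\]

\paragraph{The directed instance.}
Every variable, clause and query gets its own pair, consisting of a new source and a new
sink. The source and sink of a variable $x$ are joined by two internally disjoint directed
paths, called the \emph{rails} of the literals $x$ and $\neg x$. To \emph{connect $\alpha$ to
$\alpha'$ through a literal} means to reserve a private arc on its rail, called a \emph{tap},
and to add arcs from $\alpha$ to the tail of the tap and from its head to $\alpha'$. Taps are
vertex-disjoint and avoid the ends of the rails. We make the following connections.
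\begin{itemize}
\item For each clause, connect its source to its sink through each of its literals.
\item For each query $\xi=(i,c,c')$, connect its source to its sink through $o_i$. Connect its
source to each row $u$ of $R_i$ through $y_{\xi,u}$. Connect each column $v$ of $C_i$ to its
sink through $y'_{\xi,v}$.
\end{itemize}
The graph is acyclic. A topological order lists the sources, then the rails of all variables
other than the $y'$ variables, then the chain, then the rails of the $y'$ variables, and
finally the sinks.

\paragraph{Correctness.}
Suppose $T_i$ has a witness. Satisfy $\Phi$ using its rows and columns, with $o_i=0$ and all
other $o_j=1$. Route each variable along the rail of its false literal, and each clause
through the tap of a true literal. Route the queries of each table $j\ne i$ through $o_j$.
Route the query $\xi=(i,c,c')$ through $y_{\xi,u_c}$, the arc $u_c\to v_{c'}$, and
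$y'_{\xi,v_{c'}}$. These paths are arc-disjoint.

Conversely, suppose all pairs are routed. A path that leaves a rail can never return to a rail
of the same variable. Hence the path of each variable follows one entire rail, and we declare
the literal of that rail false. Every other path then uses only taps of true literals. A path
that reaches the tail of a tap must traverse the tap, and a path that leaves the head of a tap
must have traversed it. Each clause thus has a true literal, and $\Phi$ is satisfied.

Take $i$, $u_1,\ldots,u_\kappa$ and $v_1,\ldots,v_\kappa$ as in the condition of $\Phi$, and
consider the path of a query $\xi=(i,c,c')$. The literal $o_i$ is false, so the first tap of
this path is on the rail of $y_{\xi,u_c}$. Every exit from this rail leads to the sink of
another pair, except for the arc to $u_c$. Similarly, the last tap is on the rail of
$y'_{\xi,v_{c'}}$, and every entrance to that rail comes from the source of another pair,
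except for the arc from $v_{c'}$. The path therefore goes from $u_c\in R_i$ to
$v_{c'}\in C_i$, and it can do so only by a single arc. So $T_i$ has a $1$-entry at
$(u_c,v_{c'})$ for all $c$ and $c'$, which is a witness.

\paragraph{Size.}
The numbers of vertices, of pairs, and of arcs outside the chain are all $q^2\poly(b)$. The
arcs of the chain affect the excess only in $R_1$ and $C_q$, by a total of $4N^2$ in absolute
value. Hence Claim~\ref{claim:undirected} applies with $m\le q^2\poly(b)$. In the resulting
multigraph, subdivide every edge outside the chain, which makes the graph simple. Then move
each occurrence of a vertex in a pair to a new leaf attached to that vertex, which makes the
pairs disjoint. Neither step changes the answer. The final graph has
$q^2\poly(b)=r^{2/3}\poly(b)$ vertices, so Theorem~\ref{thm:composition} applies with $d=3/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:undirected}]
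Add vertices $s^*$ and $t^*$. For a vertex $v$ with excess $\eta>0$, add $\eta$ arcs
$s^*\to v$. If $\eta<0$, add $|\eta|$ arcs $v\to t^*$. The excesses sum to zero, so there are
$m/2$ new arcs of each kind. Add $m/2$ copies of the pair $(s^*,t^*)$. The graph is still
acyclic, and now every excess is zero.

Suppose the original pairs have arc-disjoint paths, and remove these paths. The remaining
graph is acyclic, and in-degree equals out-degree everywhere except at $s^*$ and $t^*$. It
therefore decomposes into $m/2$ paths from $s^*$ to $t^*$, and the new instance is routable.

Conversely, take an undirected routing of the new instance. Fix a topological order in which
the start of every pair precedes its end, and let $U$ be a prefix of this order. No arc enters
$U$. Since all excesses are zero, the number of arcs leaving $U$ equals the number of pairs
that $U$ separates. Each of these pairs needs one such arc. Hence no path ever moves from
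outside $U$ into $U$. This holds for every prefix, so all paths follow the directions of the
arcs. In particular, the paths of the original pairs avoid $s^*$ and $t^*$, and they solve the
original instance.
\end{proof}

\end{document}
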